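\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bundles of least curvature over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle over the unit sphere $S^n$ is trivial if it has a metric connection whose curvature has operator norm less than $1/2$. We settle the equality case of this theorem of Gromov: a real, complex or quaternionic bundle with curvature at most $1/2$ is a parallel direct sum of spinor bundles and a topologically trivial bundle. It follows that Gromov's constant is optimal for real or complex bundles exactly when the reduced $K$-group of $S^n$ is nonzero. We then obtain a sharp bound for a stably trivial bundle. If $n+1$ is not a power of $2$, every metric connection on $TS^n$ has curvature at least $1$, so the Levi-Civita connection is a minimizer. This is false for $n=3,7$, and we leave the dimensions $n=15,31,63,\dots$ undecided. Both proofs use the family of holonomies along meridians.
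\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History, questions, and approach}

A nontrivial vector bundle over a simply connected manifold cannot be flat, and one may ask how curved it has to be. For a bundle $E$ with a metric connection of curvature $F$, let $\|F\|$ be the largest operator norm of $F(X,Y)$ over orthonormal pairs $X,Y$. Let $\kappa(E)$ be the infimum of $\|F\|$ over all metric connections on $E$. In 1996, Gromov \cite{Gr1} used these numbers to define K-area and related them to scalar curvature through twisted Dirac operators.

The model case is the unit sphere. Its spinor bundles have $\|F\|=1/2$, the value behind Llarull's sharp scalar curvature estimate \cite{Ll}. The Lichnerowicz formula shows that no bundle with a nonzero Chern number does better. Listing studied curvature gaps in \cite{Li1} and showed in \cite{Li2} that a Hermitian bundle over $S^n$ with $\|F\|<1/2$ is stably trivial. Gromov \cite[Section 4.1.3]{Gr2} observed, by parallel transport from pole to pole, that such a bundle is trivial. Related bounds have been obtained from Yang--Mills theory on two-spheres by Savelyev \cite{Sa}, and for total spaces of sphere bundles by Cheng \cite{Ch}.

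Two questions are left by this work, and we know of no earlier answer to either.
\begin{enumerate}[i)]
\item Which bundles and connections attain the value $1/2$, and in which dimensions is this constant optimal?
\item The Levi-Civita connection on $TS^n$ has $\|F\|=1$. Can another metric connection on $TS^n$ have smaller curvature?
\end{enumerate}
The difficulty in both lies with stably trivial bundles, whose twisted indices all vanish. If a bundle with $\|F\|=1/2$ has nonzero index, the Lichnerowicz formula produces a parallel twisted spinor and hence a spinor summand. It does not decide whether the stably trivial bundle left after removing such summands is trivial. For the same reason it gives no bound for $TS^n$. An answer to the second question also has to depend on $n$, because $TS^3$ and $TS^7$ have flat connections.

We replace a connection by the family of its holonomies along the meridians from a point to its antipode. The homotopy class of this family determines the bundle, and its derivative is an integral of the curvature. For $n=2$ these are the two descriptions of the flux of a non-abelian monopole, as a path of holonomies and as a surface-ordered integral; see Goddard, Nuyts and Olive \cite{GNO} and Parzygnat \cite{Pa}. Both questions then become questions about the Lipschitz constant of a map from $S^{n-1}$ to an orthogonal group.

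For the first question we use the rigidity of short paths between antipodal points, a kind of argument that DeTurck, Gluck and Storm \cite{DGS} applied to Hopf fibrations. We assume only a bound on the curvature. Connections over spheres with parallel or radially symmetric curvature were classified in \cite{GSW} and \cite{Ta}.

For the second question and even $n$, one can apply Olivier's theorem \cite{Ol} that a self-map of a sphere of nonzero even degree has Lipschitz constant at least $2$. For odd $n$ the Euler class vanishes, and so does this degree. We introduce a mod $2$ class that counts pairs of crossing chords whose endpoints are sent alternately to a vector and to its negative. The idea of forcing a length of $4\pi$ by four alternating points is familiar from Pannwitz's quadrisecants of knots \cite{Pn}. For the tangent bundle, our class is governed by the binomial coefficients that appear in the theorem of Stiefel and Hopf on division algebras \cite{Ho}.

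\subsection{Plan of the paper and summary of results}

Section \ref{sec:meridian} reviews the family of holonomies along meridians and computes it for spinor bundles. Section \ref{sec:half} treats the first question, and Section \ref{sec:tangent} treats the second. These two sections are independent of each other. Section \ref{sec:examples} gives examples. The Appendix proves the intersection formula used in Section \ref{sec:tangent}.

Our results are the following.
\begin{itemize}
\item A real, complex or quaternionic bundle over $S^n$ with $\|F\|\le 1/2$ is the parallel orthogonal sum of a spinor bundle, carrying its standard connection, and a topologically trivial bundle (Theorem \ref{thm:split}).
\item A nontrivial bundle has $\kappa(E)=1/2$ exactly when it is isomorphic to such a sum (Corollary \ref{cor:kappa}). The constant $1/2$ is optimal for complex bundles exactly when $n$ is even, and for real bundles exactly when $n\equiv 0,1,2,4 \pmod 8$ (Theorem \ref{thm:optimal}). This answers the first question completely.
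\item If $n+1$ is not a power of $2$, then $\kappa(TS^n)=1$ (Theorem \ref{thm:tangent}). Since $\kappa(TS^3)=\kappa(TS^7)=0$, this answers the second question except when $n=2^j-1\ge 15$. We do not settle those dimensions.
\item The least curvature of a nontrivial complex bundle over $S^5$ is exactly $1$ (Corollary \ref{cor:five}). If $n+1$ is not a power of $2$, the reflection map $S^{n-1}\to O(n)$ minimizes the Lipschitz constant in its homotopy class (Corollary \ref{cor:lip}).
\end{itemize}

\subsection{Conventions}

Throughout, $n\ge 2$, and $S^n\subset\R^{n+1}$ is the unit sphere. The letter $\K$ stands for $\R$, $\C$ or $\HH$. Bundles are smooth $\K$-vector bundles of finite rank with a metric. Connections are smooth and preserve the metric and the $\K$-structure. Maps between fibers are $\K$-linear, and $\ip{\cdot}{\cdot}$ is the underlying real inner product. Any two metrics on a bundle differ by a bundle automorphism, so $\kappa(E)$ depends only on the isomorphism class of $E$. The curvature is $F(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$.

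The distance between two unit vectors is the angle $\angle(\xi,\eta)\in[0,\pi]$. Suppose that $c$ assigns to each point $x$ of a unit sphere an isometric isomorphism $c(x):W_0\to W_1$. We write $\Lip(c)$ for the least $L$ such that
\begin{equation}
\angle\bigl(c(x)\xi,c(y)\xi\bigr)\le L\,\angle(x,y)
\end{equation}
for all $x,y$ and all unit vectors $\xi\in W_0$. For smooth $c$, it is at most the largest operator norm of a derivative of $c$ in a unit direction. Cohomology has coefficients in $\Z/2$.

\section{Bundles over spheres are families of holonomies}
\label{sec:meridian}

The material in this section is classical. We include proofs because we need the exact formulas when equality holds. We first differentiate a path of holonomies, then specialize to meridians, and finally describe the spinor bundles.

\subsection{Differentiating a path of holonomies}

\begin{lem}
\label{lem:variation}
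Let $t\mapsto\sigma(s,t)$ be a smooth family of paths with $\sigma(s,0)=p$, and let $P_s(t):E_p\to E_{\sigma(s,t)}$ be parallel transport along them. For $\xi\in E_p$,
\[
P_s(t)^{-1}\nabla_{\partial_s}\bigl(P_s(t)\xi\bigr)
=\int_0^t P_s(r)^{-1}F\bigl(\partial_t\sigma(s,r),\partial_s\sigma(s,r)\bigr)P_s(r)\,\xi\;dr .
\]
\end{lem}

\begin{proof}
The section $\psi(s,t)=P_s(t)\xi$ satisfies $\nabla_{\partial_t}\psi=0$. Hence $\nabla_{\partial_t}\nabla_{\partial_s}\psi=F(\partial_t\sigma,\partial_s\sigma)\psi$. The two sides of the formula therefore have the same derivative in $t$, and both vanish at $t=0$.
\end{proof}

\subsection{The meridian map}

Fix $p\in S^n$, and let $S^{n-1}$ be the unit sphere of $p^\perp$. For $v\in S^{n-1}$ put
\[
\gamma_v(t)=\cos t\;p+\sin t\;v,
\]
and let $P_v(t):E_p\to E_{\gamma_v(t)}$ be parallel transport along $\gamma_v$.

\begin{defn}
The \emph{meridian map} of the connection at $p$ is
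\[
c(v):=P_v(\pi):E_p\to E_{-p},\qquad v\in S^{n-1}.
\]
For orthonormal $v,w\in p^\perp$, the \emph{radial curvature} is
\[
\Phi_{v,w}(t):=P_v(t)^{-1}F\bigl(\dot\gamma_v(t),w\bigr)P_v(t).
\]
\end{defn}

Apply Lemma \ref{lem:variation} to $\sigma(s,t)=\gamma_{v\cos s+w\sin s}(t)$. At $s=0$ we have $\partial_s\sigma=w\sin t$, and so
\begin{equation}
\label{eq:radial}
P_v(t)^{-1}\nabla_{\partial_s}\bigl(P_s(t)\xi\bigr)\big|_{s=0}=\int_0^t \sin r\;\Phi_{v,w}(r)\,\xi\;dr .
\end{equation}
At $t=\pi$ the endpoint does not depend on $s$, and this becomes
\begin{equation}
\label{eq:dc}
c(v)^{-1}\,dc_v(w)=\int_0^\pi \sin t\;\Phi_{v,w}(t)\,dt .
\end{equation}

\begin{lem}
\label{lem:meridian}
Let $E$ and $E'$ be bundles with connection over $S^n$ whose fibers at $p$, and at $-p$, are identified isometrically. Let $c,c'$ be their meridian maps and $\Phi,\Phi'$ their radial curvatures.
\begin{enumerate}[i)]
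\item $\Lip(c)\le 2\|F\|$.
\item If $c$ and $c'$ are homotopic through families of invertible maps $E_p\to E_{-p}$, then $E\cong E'$. In particular, $E$ is trivial if $c$ is null-homotopic.
\item If $c=c'$ and $\Phi=\Phi'$ on $[0,\pi]$, then $E$ and $E'$ are isomorphic as bundles with metric and connection.
\end{enumerate}
\end{lem}

\begin{proof}
i) This follows from \eqref{eq:dc}, since $\|\Phi_{v,w}(t)\|\le\|F\|$ and $\int_0^\pi\sin t\,dt=2$.

ii) Let $h_t$, for $0\le t\le\pi$, be a homotopy with $h_0=c'$ and $h_\pi=c$. Consider
\[
P'_v(t)\,c'(v)^{-1}h_t(v)\,P_v(t)^{-1}:E_{\gamma_v(t)}\to E'_{\gamma_v(t)} .
\]
For every $v$, this is the identity at $t=0$ and at $t=\pi$. It therefore defines a continuous isomorphism over $S^n$.

iii) Put $\Psi=P'_v(t)P_v(t)^{-1}$. This is an isometry, and it is smooth away from $-p$. Because $c=c'$, it is also the map obtained by comparing radial transports from $-p$, so it is smooth at $-p$ too. It commutes with $\nabla_{\partial_t}$ by construction and with $\nabla_{\partial_s}$ by \eqref{eq:radial}. These directions span the tangent space away from the poles. By continuity, $\Psi$ is parallel everywhere.
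\end{proof}

\subsection{Spinor bundles}

\begin{defn}
\label{defn:spinor}
Let $W$ be a finite-dimensional inner product space over $\K$. Let $\Gamma$ be a real linear map from $\R^{n+1}$ to the self-adjoint operators on $W$ such that $\Gamma(x)^2=|x|^2$. The associated \emph{spinor bundle} is
\[
\mathcal S_W:=\{(x,\psi)\in S^n\times W \mid \Gamma(x)\psi=\psi\}.
\]
Its \emph{standard connection} is differentiation in $W$ followed by orthogonal projection. We allow $W$ to be zero or reducible.
\end{defn}

The operators $\Gamma(x)$ and $\Gamma(y)$ anticommute when $x\perp y$. The projection onto the fiber is $\Pi=(1+\Gamma(x))/2$. For orthonormal tangent vectors $X,Y$ the curvature is therefore
\[
F(X,Y)=\Pi\,[d\Pi(X),d\Pi(Y)]\,\Pi=\tfrac12\,\Gamma(X)\Gamma(Y)
\]
on the fiber. Thus $\|F\|=1/2$ if $W\neq0$.

For $\psi$ in the fiber at $p$, put $\psi(t)=\cos(t/2)\,\psi+\sin(t/2)\,\Gamma(v)\psi$. Direct multiplication gives $\Gamma(\gamma_v(t))\psi(t)=\psi(t)$. The derivative $\dot\psi(t)=\frac12\psi(t+\pi)$ lies in the fiber over $-\gamma_v(t)$, which is orthogonal to the fiber over $\gamma_v(t)$. So $\psi(t)$ is parallel, and the meridian map is
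\begin{equation}
\label{eq:spinormeridian}
c(v)\psi=\Gamma(v)\psi .
\end{equation}
In particular, $c$ is the restriction to $S^{n-1}$ of a linear function of $v$. Every linear family arises in this way.

\begin{lem}
\label{lem:linear}
Let $C:p^\perp\to\operatorname{Hom}_\K(W_0,W_1)$ be a real linear map such that $C(v)$ is an isometric isomorphism for every unit vector $v$. Then $C|_{S^{n-1}}$ is the meridian map of a spinor bundle with fibers $W_0$ at $p$ and $W_1$ at $-p$.
\end{lem}

\begin{proof}
On $W=W_0\oplus W_1$ put
\[
\Gamma(ap+v)=\begin{pmatrix} a & C(v)^*\\ C(v) & -a\end{pmatrix},\qquad a\in\R,\ v\in p^\perp .
\]
Both $C(v)^*C(v)$ and $C(v)C(v)^*$ equal $|v|^2$, so $\Gamma(x)^2=|x|^2$. Now use \eqref{eq:spinormeridian}.
\end{proof}

\begin{rmk}
The bundles $\mathcal S_W$ are those that Atiyah, Bott and Shapiro \cite{ABS} attach to graded Clifford modules. They are the direct sums of the usual irreducible spinor bundles of $S^n$, with the connection induced by the Levi-Civita connection. Eschenburg and Hanke \cite{EH} study them under the name Hopf bundles.
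\end{rmk}

\section{Bundles of curvature at most one half}
\label{sec:half}

In this section we first describe all families with $\Lip(c)\le1$, without assuming smoothness. Applying the description at every point of $S^n$ gives the splitting theorem. Applying it to limits of meridian maps then gives the statements about $\kappa$.

\subsection{Families with Lipschitz constant at most one}

\begin{prop}
\label{prop:short}
Let $c(x):W_0\to W_1$, for $x\in S^{n-1}$, be isometric isomorphisms with $\Lip(c)\le1$. There are $\K$-subspaces $K_0\subset W_0$ and $K_1\subset W_1$ with the following properties.
\begin{enumerate}[i)]
\item $K_0=\ker\bigl(c(v)+c(-v)\bigr)$ for every $v$ at which $c$ is differentiable.
\item For every $x$, we have $c(x)K_0=K_1$ and $c(x)K_0^\perp=K_1^\perp$.
\item The restriction of $c(x)$ to $K_0$ is linear in $x$.
\item The restriction of $c$ to $K_0^\perp$ is null-homotopic through families of invertible maps $K_0^\perp\to K_1^\perp$.
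\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0$ be the space of all $\xi\in W_0$ such that $x\mapsto c(x)\xi$ is the restriction of a real linear map. Then iii) holds by definition, and $K_0\subset\ker(c(v)+c(-v))$ for every $v$.

Suppose that $c$ is differentiable at $v$ and that $\xi$ is a unit vector in $\ker(c(v)+c(-v))$. Put $f(x)=c(x)\xi$. For a unit vector $w\perp v$, the path $t\mapsto f(v\cos t+w\sin t)$, $0\le t\le\pi$, is $1$-Lipschitz and joins $f(v)$ to $-f(v)$. It is therefore a unit speed geodesic. Its initial velocity is $df_v(w)$, so
\[
f(v\cos t+w\sin t)=\cos t\;f(v)+\sin t\;df_v(w).
\]
Since $df_v$ is linear, $\xi\in K_0$. This proves i).

The inverse family $c(x)^{-1}=c(x)^*$ is differentiable wherever $c$ is. It also has Lipschitz constant at most $1$, because with $\xi=c(x)^{-1}\eta$ we have
\[
\angle\bigl(c(x)^{-1}\eta,\,c(y)^{-1}\eta\bigr)=\angle\bigl(c(y)\xi,\,c(x)\xi\bigr).
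\]
Define $K_1\subset W_1$ for the inverse family as $K_0$ was defined for $c$. At a point $v$ of differentiability, i) for the two families gives
\[
K_1=\ker\bigl(c(v)^{-1}+c(-v)^{-1}\bigr)=c(v)\ker\bigl(c(v)+c(-v)\bigr)=c(v)K_0 .
\]
Such points are dense by Rademacher's theorem, so $c(x)K_0=K_1$ for all $x$. As $c(x)$ is an isometry, ii) follows.

For iv), fix a point $v$ of differentiability and use the homotopy $(1-t)c(x)+t\,c(v)$. Suppose that it annihilates a unit vector $\xi\in K_0^\perp$. Then $t=1/2$ and $c(x)\xi=-c(v)\xi$. The Lipschitz bound forces $x=-v$. By i), $\xi\in K_0$, which is a contradiction.
\end{proof}

\subsection{The splitting theorem}

\begin{thm}
\label{thm:split}
Let $E$ be a real, complex or quaternionic bundle over $S^n$ with a connection satisfying $\|F\|\le1/2$. Then $E=K\oplus K^\perp$, where
\begin{enumerate}[i)]
\item $K$ and $K^\perp$ are parallel subbundles,
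\item $K$ is isomorphic, with its metric and connection, to a spinor bundle $\mathcal S_W$, and
\item $K^\perp$ is topologically trivial.
\end{enumerate}
The fiber $K_p$ is the $(-1)$-eigenspace of the holonomy around any great circle through $p$.
\end{thm}

\begin{proof}
Let $p\in S^n$ and let $c$ be the meridian map at $p$. It is smooth, and $\Lip(c)\le1$ by Lemma \ref{lem:meridian}. Let $K_p\subset E_p$ be the subspace $K_0$ of Proposition \ref{prop:short}. The holonomy around the great circle $\gamma_v|_{[0,2\pi]}$ is $c(-v)^{-1}c(v)$. By part i) of that proposition, its $(-1)$-eigenspace is $K_p$ for every $v$.

i) The holonomies of one great circle at two of its points are conjugate by parallel transport along the circle. Hence $P_v(t)K_p=K_{\gamma_v(t)}$ for all $p$, $v$ and $t$. Near $p$, the spaces $K_q$ are thus spanned by the radial transports of a basis of $K_p$. These sections are smooth, and their covariant derivatives vanish at $p$. So $K$ is a smooth subbundle whose second fundamental form vanishes at $p$. Since $p$ is arbitrary, $K$ is parallel, and so is $K^\perp$.

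ii) Fix $p$. Let $\xi\in K_p$ be a unit vector, and let $v,w\in p^\perp$ be orthonormal. Since $c(x)\xi$ is linear in $x$, we have $dc_v(w)\xi=c(w)\xi$. Let $\zeta$ be the unit vector $c(v)^{-1}c(w)\xi$. By \eqref{eq:dc},
\[
1=\int_0^\pi\sin t\;\ip{\Phi_{v,w}(t)\xi}{\zeta}\,dt\le\int_0^\pi\tfrac12\sin t\,dt=1 .
\]
Since $|\Phi_{v,w}(t)\xi|\le1/2$, equality forces
\begin{equation}
\label{eq:equality}
\Phi_{v,w}(t)\,\xi=\tfrac12\,c(v)^{-1}c(w)\,\xi\qquad\text{for }0\le t\le\pi .
\end{equation}
By Lemma \ref{lem:linear}, there is a spinor bundle $\mathcal S_W$ with the same meridian map as $K$. It also has curvature at most $1/2$ and a linear meridian map, so \eqref{eq:equality} holds for it as well. The two bundles therefore have the same radial curvature, and part iii) of Lemma \ref{lem:meridian} identifies them.

iii) The meridian map of $K^\perp$ is the restriction of $c$ to $K_p^\perp$. It is null-homotopic by Proposition \ref{prop:short}, so $K^\perp$ is trivial by part ii) of Lemma \ref{lem:meridian}.
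\end{proof}

\begin{rmk}
If $\|F\|<1/2$, then $K=0$ and we recover Gromov's theorem. The summand $K^\perp$ need not be flat, since a trivial bundle carries non-flat connections of arbitrarily small curvature.
\end{rmk}

\subsection{When the constant one half is optimal}

The infimum defining $\kappa(E)$ need not be attained by a smooth connection. We therefore pass to the limit at the level of meridian maps.

\begin{prop}
\label{prop:gap}
For all $n$ and $N$ there is an $\epsilon>0$ with the following property. Every bundle of rank $N$ over $S^n$ with $\kappa(E)<1/2+\epsilon$ is isomorphic to the sum of a spinor bundle and a trivial bundle.
\end{prop}

\begin{proof}
Otherwise there are bundles $E_i$ of rank $N$, none of the stated form, with connections satisfying $\|F_i\|\le1/2+1/i$. Identify their fibers at $\pm p$ isometrically with $\K^N$. The meridian maps satisfy $\Lip(c_i)\le1+2/i$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a family $c$ with $\Lip(c)\le1$. For large $i$, the straight line from $c_i$ to $c$ consists of invertible maps.

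By Proposition \ref{prop:short}, $c$ is homotopic to the sum of a linear family and a constant family. By Lemma \ref{lem:linear}, this sum is the meridian map of a spinor bundle plus a flat trivial bundle. Part ii) of Lemma \ref{lem:meridian} now contradicts the choice of $E_i$.
\end{proof}

Combining this with Gromov's theorem and the curvature of $\mathcal S_W$ gives the following.

\begin{cor}
\label{cor:kappa}
Let $E$ be a nontrivial bundle over $S^n$. If $E$ is isomorphic to the sum of a spinor bundle and a trivial bundle, then $\kappa(E)=1/2$. Otherwise $\kappa(E)>1/2$.
\end{cor}

Let $\kappa_\K(n)$ be the infimum of $\kappa(E)$ over all nontrivial $\K$-bundles over $S^n$, with the value $\infty$ if there are none. By Bott periodicity, $\widetilde K(S^n)\ne0$ exactly for even $n$, and $\widetilde{KO}(S^n)\neq0$ exactly for $n\equiv0,1,2,4\pmod 8$. By the theorem of Atiyah, Bott and Shapiro \cite{ABS}, these groups are generated by the reduced classes of the complex and real bundles $\mathcal S_W$, respectively.

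\begin{thm}
\label{thm:optimal}
We have $\kappa_\C(n)=1/2$ if $n$ is even, and $\kappa_\C(n)>1/2$ if $n$ is odd. We have $\kappa_\R(n)=1/2$ if $n\equiv0,1,2,4\pmod8$, and $\kappa_\R(n)>1/2$ otherwise.
\end{thm}

\begin{proof}
If the reduced $K$-group is nonzero, some $\mathcal S_W$ is nontrivial, and the value is $1/2$.

Suppose that the group is zero, so that every bundle is stably trivial. A stably trivial bundle over $S^n$ is trivial if its real rank exceeds $n$. In the complex case, real rank at least $n$ suffices. A nonzero $\mathcal S_W$ has real rank at least $n$, because for a nonzero $\psi$ in the fiber at $p$ the map $v\mapsto\Gamma(v)\psi$ embeds $p^\perp$ in the fiber at $-p$. In the real case, equality forces $n\in\{2,4,8\}$ by Hurwitz's theorem on orthogonal multiplications, and in those dimensions $\widetilde{KO}(S^n)\ne0$. Hence every $\mathcal S_W$ is trivial. Nontrivial bundles occur only in the finitely many ranks $N\le n$, and Proposition \ref{prop:gap} applies to each of these ranks.
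\end{proof}

\section{Crossing chords and the tangent bundle}
\label{sec:tangent}

We now construct an obstruction to $\Lip(c)<2$ for maps $c:S^{n-1}\to O(n)$. After defining it, we compute it for the reflection map
\begin{equation}
\label{eq:reflection}
\rho(x)\xi=\xi-2\ip{x}{\xi}x ,
\end{equation}
which is the meridian map of the Levi-Civita connection. In this section $S=S^{n-1}$, and $D$ is the closed unit ball of $\R^n$.

\subsection{The chord class}

For $z\in D$ and $u\in S$, the ray from $z$ in the direction $u$ leaves $D$ at the point
\[
e(z,u)=z+\Bigl(\sqrt{1-|z|^2+\ip zu^2}-\ip zu\Bigr)u\in S .
\]
This function is continuous, and it is smooth for $|z|<1$. Given $z\in D$ and $u,w\in S$, put
\[
x_\pm=e(z,\pm u),\qquad y_\pm=e(z,\pm w).
\]
These are the endpoints of two chords through $z$.

Let $M=S\times S\times S$, with points written $(u,w,\xi)$. Let $T=S\times S\times S\times S$, and let $\Delta\subset T$ be the diagonal, which has codimension $3n-3$. A continuous map $c:S\to O(n)$ defines
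\begin{equation}
\Theta_c:D\times M\to T,\qquad
\Theta_c(z,u,w,\xi)=\bigl(c(x_+)\xi,\;c(x_-)\xi,\;-c(y_+)\xi,\;-c(y_-)\xi\bigr).
\end{equation}

\begin{lem}
\label{lem:miss}
For every $c$, the image $\Theta_c(\partial D\times M)$ is disjoint from $\Delta$. If $\Lip(c)<2$, then the whole image of $\Theta_c$ is disjoint from $\Delta$.
\end{lem}

\begin{proof}
Suppose that $\Theta_c(z,u,w,\xi)\in\Delta$. Then $c(x_i)\xi=-c(y_j)\xi$ for all $i,j\in\{+,-\}$, and in particular $x_i\ne y_j$. If $|z|=1$, then one of $x_\pm$ and one of $y_\pm$ both equal $z$. This proves the first statement.

If $\Lip(c)<2$, the same equations give $\angle(x_i,y_j)>\pi/2$, that is, $\ip{x_i}{y_j}<0$ for all $i,j$. But $z$ is a convex combination of $x_+,x_-$ and also of $y_+,y_-$. Hence $\ip zz<0$, which is impossible.
\end{proof}

The group $G=(\Z/2)^3$ acts freely on $M$ by changing the signs of $u$, $w$ and $\xi$. Let the three generators act on $T$, respectively, by exchanging the first two entries, by exchanging the last two, and by negating all four. Then $\Theta_c$ is equivariant and $\Delta$ is invariant. Put
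\[
X=D\times M/G=D\times(\RP^{n-1})^3,\qquad Y=(M\times T)/G,\qquad \Delta_Y=(M\times\Delta)/G .
\]
The closed submanifold $\Delta_Y\subset Y$ has a Thom class $\theta\in H^{3n-3}(Y,Y\setminus\Delta_Y)$. By Lemma \ref{lem:miss}, the formula $f_c(z,[m])=[m,\Theta_c(z,m)]$ defines a map of pairs
\[
f_c:(X,\partial X)\to(Y,Y\setminus\Delta_Y).
\]

\begin{defn}
The \emph{chord class} of $c$ is
\[
o(c):=f_c^*\theta\in H^{3n-3}(X,\partial X).
\]
\end{defn}

\begin{lem}
\label{lem:obstruction}
The class $o(c)$ depends only on the homotopy class of $c:S\to O(n)$. It vanishes if $\Lip(c)<2$.
\end{lem}

\begin{proof}
By the first part of Lemma \ref{lem:miss}, a homotopy of $c$ gives a homotopy of $f_c$ through maps of pairs. By the second part, $f_c$ takes all of $X$ into $Y\setminus\Delta_Y$ when $\Lip(c)<2$.
\end{proof}

\subsection{The chord class of the reflection map}

We find the set $\Theta_\rho^{-1}(\Delta)$, linearize along it, and evaluate the resulting Stiefel--Whitney class.

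\begin{lem}
\label{lem:zeros}
The set $\Theta_\rho^{-1}(\Delta)$ is the closed manifold of dimension $2n-2$
\[
\widetilde Z=\{(0,u,w,\xi)\mid u\perp w,\ \xi\in\spn(u,w)\}.
\]
\end{lem}

\begin{proof}
Write $q(x)=\ip x\xi x$, so that $\rho(x)\xi=\xi-2q(x)$. The equations of $\Theta_\rho^{-1}(\Delta)$ are
\[
q(x_+)=q(x_-),\qquad q(y_+)=q(y_-),\qquad q(x_+)+q(y_+)=\xi .
\]
They hold on $\widetilde Z$. Conversely, consider a solution. By Lemma \ref{lem:miss} we have $|z|<1$, so $x_+\ne x_-$ and $y_+\ne y_-$.

If $q(x_+)=0$, then $x_\pm\perp\xi$ and $\{y_+,y_-\}=\{\xi,-\xi\}$. The point $z$ lies on both chords, so $z=0$. The case $q(y_+)=0$ is symmetric. If neither vanishes, then $x_-=-x_+$ and $y_-=-y_+$. Since $q(x_+)$ is orthogonal to $\xi-q(x_+)=q(y_+)$, the two chords are perpendicular diameters, and again $z=0$. In every case $x_\pm=\pm u$, $y_\pm=\pm w$, $u\perp w$ and $\xi\in\spn(u,w)$.
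\end{proof}

Let $Z=\widetilde Z/G=f_\rho^{-1}(\Delta_Y)$. Over $Z$ we have the line bundles $\lambda_1=\R u$ and $\lambda_2=\R w$, and the bundle $Q=\spn(u,w)^\perp$ of rank $n-2$. The terms in the next lemma are recalled in Definition \ref{defn:clean}.

\begin{lem}
\label{lem:clean}
The map $f_\rho$ meets $\Delta_Y$ cleanly along $Z$, with excess bundle $Q\otimes\lambda_1\otimes\lambda_2$.
\end{lem}

\begin{proof}
Consider the $\R^n$-valued functions
\begin{gather*}
A=\bigl(\rho(x_+)-\rho(x_-)\bigr)\xi,\qquad B=\bigl(\rho(y_+)-\rho(y_-)\bigr)\xi,\\
C=\bigl(\rho(x_+)+\rho(x_-)+\rho(y_+)+\rho(y_-)\bigr)\xi .
\end{gather*}
Fix a point of $\widetilde Z$ and write $\xi=\alpha u+\beta w$, where $\alpha^2+\beta^2=1$. All four entries of $\Theta_\rho$ there equal $\eta=-\alpha u+\beta w$. We identify the normal space $(\eta^\perp)^4/\mathrm{diagonal}$ of $\Delta$ with $(\eta^\perp)^3$ by
\[
(a_1,a_2,a_3,a_4)\mapsto(a_1-a_2,\;a_4-a_3,\;a_1+a_2-a_3-a_4).
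\]
The normal derivative of $\Theta_\rho$ is then $(dA,dB,dC)$.

The construction commutes with the action of $O(n)$. The element that is $1$ on $\spn(u,w)$ and $-1$ on $Q$ fixes our point. The derivative therefore preserves the decomposition into components in $\spn(u,w)$ and components in $Q$, and we treat these separately.

First vary $z,u,w,\xi$ within the plane $\spn(u,w)$, oriented by $(u,w)$. Let $\dot z=z_1u+z_2w$, and let $\phi_u,\phi_w,\phi_\xi$ be the angular velocities of $u,w,\xi$. The angular velocities of $x_\pm$ and $y_\pm$ are $\phi_u\pm z_2$ and $\phi_w\mp z_1$. Those of the four entries of $\Theta_\rho$ are therefore
\[
2(\phi_u\pm z_2)-\phi_\xi,\qquad 2(\phi_w\mp z_1)-\phi_\xi .
\]
These four numbers can be prescribed freely. So this part of the normal derivative is onto, and it has rank $3$.

Next let $\dot z,\dot u,\dot w,\dot\xi\in Q$. Then $\dot x_\pm=\dot z\pm\dot u$ and $\dot y_\pm=\dot z\pm\dot w$. The products $\ip{x_\pm}\xi=\pm\alpha$ and $\ip{y_\pm}\xi=\pm\beta$ do not change to first order. By \eqref{eq:reflection},
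\begin{equation}
\label{eq:Qpart}
\dot A=-4\alpha\dot z,\qquad \dot B=-4\beta\dot z,\qquad \dot C=4(\dot\xi-\alpha\dot u-\beta\dot w).
\end{equation}
This part has rank $2(n-2)$.

The total rank is $2n-1$. This equals the codimension $(4n-3)-(2n-2)$ of $\widetilde Z$, so the intersection is clean.

By \eqref{eq:Qpart}, the cokernel is identified with $Q$ by the map
\[
(\dot A,\dot B,\dot C)\mapsto\beta\dot A^Q-\alpha\dot B^Q,
\]
where the superscript denotes the component in $Q$. Changing the sign of $u$ negates $\alpha$ and $A$ and fixes $\beta$ and $B$, so it negates this map. The same holds for the sign of $w$. Changing the sign of $\xi$ negates all of $\alpha,\beta,A,B$, so it preserves the map. On the quotient by $G$, the cokernel is thus $Q\otimes\lambda_1\otimes\lambda_2$.
\end{proof}

\begin{prop}
\label{prop:nonzero}
The class $o(\rho)$ is nonzero if and only if $n+1$ is not a power of $2$.
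\end{prop}

\begin{proof}
Put $\omega=w_{n-2}(Q\otimes\lambda_1\otimes\lambda_2)\in H^{n-2}(Z)$. By Lemmas \ref{lem:clean} and \ref{lem:excess},
\begin{equation}
\label{eq:pairing}
\bigl\langle o(\rho)\smile h,\,[X,\partial X]\bigr\rangle=\bigl\langle\omega\smile h|_Z,\,[Z]\bigr\rangle
\qquad\text{for all }h\in H^n(X).
\end{equation}
Let $a,b,\ell\in H^1(X)$ be the generators belonging to $[u]$, $[w]$ and $[\xi]$. The manifold $Z$ is an iterated projective bundle: one chooses the line $\R u$ in $\R^n$, then $\R w$ in $u^\perp$, then $\R\xi$ in $\spn(u,w)$. By the Leray--Hirsch theorem, $H^*(Z)$ has the basis
\begin{equation}
\label{eq:basis}
a^ib^j\ell^k,\qquad 0\le i\le n-1,\quad 0\le j\le n-2,\quad 0\le k\le1 .
\end{equation}
In particular, $H^*(X)\to H^*(Z)$ is onto. By \eqref{eq:pairing} and Poincar\'e duality, $o(\rho)\ne0$ if and only if $\omega\ne0$.

The sum $Q\oplus\lambda_1\oplus\lambda_2$ is trivial. Hence $w_i(Q)=h_i$, where $h_i=a^i+a^{i-1}b+\dots+b^i$. Put $t=a+b=w_1(\lambda_1\otimes\lambda_2)$. The splitting principle gives
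\begin{equation}
\label{eq:omega}
\omega=\sum_{i=0}^{n-2}h_i\,t^{\,n-2-i}.
\end{equation}
By \eqref{eq:basis}, the monomials of degree $n-2$ in $a$ and $b$ are linearly independent in $H^*(Z)$. So $\omega$ vanishes exactly when \eqref{eq:omega} vanishes in the polynomial ring $(\Z/2)[a,b]$.

In that ring $t\,h_i=a^{i+1}+b^{i+1}$. Since $t+a=b$ and $t+b=a$, we also have
\[
b\sum_{i=0}^{n-2}a^it^{\,n-2-i}=t^{n-1}+a^{n-1},\qquad
a\sum_{i=0}^{n-2}b^it^{\,n-2-i}=t^{n-1}+b^{n-1}.
\]
Therefore
\[
ab\,t\,\omega=a^2\bigl(t^{n-1}+a^{n-1}\bigr)+b^2\bigl(t^{n-1}+b^{n-1}\bigr)=(a+b)^{n+1}+a^{n+1}+b^{n+1}.
\]
The ring is an integral domain. So $\omega=0$ exactly when $\binom{n+1}{i}$ is even for all $0<i<n+1$, that is, exactly when $n+1$ is a power of $2$.
\end{proof}

\subsection{The Levi-Civita connection has the least curvature}

\begin{thm}
\label{thm:tangent}
Suppose that $n+1$ is not a power of $2$. Then every metric connection on $TS^n$ satisfies $\|F\|\ge1$. Consequently $\kappa(TS^n)=1$, and the Levi-Civita connection attains this value.
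\end{thm}

\begin{proof}
After a bundle automorphism, we may assume that the metric on $TS^n$ is the round one. The fibers at $p$ and $-p$ are both $p^\perp=\R^n$. Levi-Civita transport along $\gamma_v|_{[0,\pi]}$ sends $v$ to $-v$ and fixes the vectors orthogonal to $v$. Its meridian map is therefore $\rho$.

Let $\nabla$ be any metric connection, with meridian map $c$. The straight line from the Levi-Civita connection to $\nabla$ consists of metric connections, and their meridian maps form a homotopy from $\rho$ to $c$. By Lemma \ref{lem:obstruction} and Proposition \ref{prop:nonzero}, $o(c)=o(\rho)\neq0$, and so $\Lip(c)\ge2$. By Lemma \ref{lem:meridian}, $\|F\|\ge1$.

The Levi-Civita curvature is $F(X,Y)V=\ip YVX-\ip XVY$. It has operator norm $1$ for orthonormal $X,Y$.
\end{proof}

\begin{rmk}
Some restriction on $n$ is necessary, since $S^3$ and $S^7$ are parallelizable. For $n=2^j-1\ge15$, the bundle $TS^n$ is nontrivial \cite{BM}, but its chord class vanishes. In these dimensions we prove only that
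\[
1/2<\kappa(TS^n)\le1,
\]
where the lower bound is Theorem \ref{thm:optimal} with $n\equiv7\pmod8$. We do not know the exact value. We also make no claim that the minimizer in Theorem \ref{thm:tangent} is unique.
\end{rmk}

\section{Examples and applications}
\label{sec:examples}

\subsection{Monopoles and instantons}

Let $E$ be the nontrivial real bundle of rank $3$ over $S^2$. It is the sum of a trivial line and a plane bundle of Euler number $1$, which is a spinor bundle. So $\kappa(E)=1/2$. Take any connection with $\|F\|=1/2$. The summand $K$ in Theorem \ref{thm:split} is nonzero, and it has even rank because $\Gamma(X)\Gamma(Y)$ is a complex structure on its fibers. Hence $K$ has rank $2$ and $K^\perp$ is a flat line. Up to gauge, the only $SO(3)$ monopole of least curvature is thus the Dirac monopole of charge one.

Over $S^{2m}$, the rank of a complex spinor bundle is a multiple of $2^{m-1}$. Every complex bundle of smaller rank with $\|F\|\le1/2$ is therefore trivial. In rank $2^{m-1}$, the only nontrivial ones are the two half-spinor bundles with their standard connections. For $m=2$ these are the round instanton and anti-instanton.

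\subsection{Contact bundles}

For $k\ge1$, let $H_k$ be the complex bundle of rank $k$ over $S^{2k+1}\subset\C^{k+1}$ whose fiber at $z$ is the Hermitian orthogonal complement of $z$.

\begin{prop}
\label{prop:contact}
We have $\kappa(H_k)\le1$, with equality if $k+1$ is not a power of $2$.
\end{prop}

\begin{proof}
As a real bundle, $H_k\oplus\R\cong TS^{2k+1}$. Adding a flat line does not change $\|F\|$, so Theorem \ref{thm:tangent} gives the lower bound.

For the upper bound, take the connection obtained by projection from $\C^{k+1}$ and add the imaginary scalar $1$-form $\frac12z^*dz$. Write $X_0,Y_0$ for the projections of tangent vectors $X,Y$ to $H_k$. The curvature is
\[
F(X,Y)=X_0Y_0^*-Y_0X_0^*+\tfrac12\bigl(X_0^*Y_0-Y_0^*X_0\bigr).
\]
Projection does not increase area, so it suffices to consider $X,Y\in H_k$ that are orthonormal over $\R$. Then $Y=isX+rY'$ with $s,r$ real and $s^2+r^2=1$, where $Y'$ is a unit vector Hermitian orthogonal to $X$. If $r\neq0$, then $F(X,Y)$ acts on the complex span of $X$ and $Y'$ by
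\[
\begin{pmatrix}-is&r\\-r&is\end{pmatrix},
\]
whose square is $-1$. If $r=0$, it acts on $\C X$ by $-is$. In both cases it acts by $is$ on the orthogonal complement. Hence $\|F\|=1$.
\end{proof}

\begin{cor}
\label{cor:five}
We have $\kappa_\C(5)=1$.
\end{cor}

\begin{proof}
The group $\pi_4(U(N))$ is $\Z/2$ for $N=2$ and zero otherwise. So there is exactly one nontrivial complex bundle over $S^5$. By Proposition \ref{prop:contact}, $\kappa(H_2)=1$, and in particular $H_2$ is that bundle.
\end{proof}

\subsection{A Lipschitz minimizer in the orthogonal group}

DeTurck, Gluck and Storm \cite{DGS} suggested that many natural maps minimize the Lipschitz constant in their homotopy classes. The chord class supplies a family of examples. Give $O(n)$ the bi-invariant Riemannian metric $|A|^2=-\frac12\operatorname{tr}A^2$.

\begin{cor}
\label{cor:lip}
If $n+1$ is not a power of $2$, the reflection map $\rho:S^{n-1}\to O(n)$ has the least Lipschitz constant in its homotopy class, namely $2$.
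\end{cor}

\begin{proof}
Along a great circle, $\rho$ moves by rotations of a single plane at angular speed $2$. Its Riemannian Lipschitz constant is therefore $2$. The operator norm of a real skew matrix $A$ is at most $|A|$, so the Riemannian Lipschitz constant of any map $c$ is at least $\Lip(c)$. If $c$ is homotopic to $\rho$, then $\Lip(c)\ge2$ by Lemma \ref{lem:obstruction} and Proposition \ref{prop:nonzero}.
\end{proof}

\appendix

\section{Clean intersections}

We recall the mod $2$ form of the excess intersection formula; compare Quillen \cite[Section 3]{Qu}. Let $X$ be a compact manifold with boundary, and let $\Delta$ be a closed submanifold of a closed manifold $Y$, with normal bundle $\nu_\Delta$ and Thom class $\theta$. Let $f:(X,\partial X)\to(Y,Y\setminus\Delta)$ be continuous, and smooth near $Z=f^{-1}(\Delta)$.

\begin{defn}
\label{defn:clean}
The map $f$ \emph{meets $\Delta$ cleanly} if $Z$ is a submanifold and the normal derivative $TX|_Z\to f^*\nu_\Delta$ has kernel $TZ$. The cokernel $\mathcal O$ is the \emph{excess bundle}.
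\end{defn}

\begin{lem}
\label{lem:excess}
Suppose that $f$ meets $\Delta$ cleanly and that $\mathcal O$ has rank $e$. Then for every $h\in H^*(X)$,
\[
\bigl\langle f^*\theta\smile h,\,[X,\partial X]\bigr\rangle=\bigl\langle w_e(\mathcal O)\smile h|_Z,\,[Z]\bigr\rangle .
\]
\end{lem}

\begin{proof}
The class $f^*\theta$ comes from $H^*(X,X\setminus Z)$, so by excision we may compute it in a tubular neighborhood of $Z$. There we regard $f$ as a map from a small disk bundle of the normal bundle $\nu_Z$ to $\nu_\Delta$. As $s\to0$, the maps $y\mapsto s^{-1}f(sy)$ converge to the normal derivative, which is injective on the fibers of $\nu_Z$. All of these maps, including the limit, meet the zero section exactly along $Z$. We may therefore replace $f$ by the inclusion of $\nu_Z$ into $f^*\nu_\Delta\cong\nu_Z\oplus\mathcal O$.

The Thom class of a direct sum is the product of the Thom classes, and the Thom class of $\mathcal O$ restricts to $w_e(\mathcal O)$ on the zero section. So $f^*\theta$ is the Thom class of $\nu_Z$ multiplied by $w_e(\mathcal O)$. Since the Thom class of $\nu_Z$ is Poincar\'e dual to $[Z]$, the formula follows.
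\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{c|l|l}
Symbol & Meaning & Place\\ \hline
$\|F\|$, $\kappa(E)$ & size of the curvature, and its infimum & Section 1.1\\
$\Lip(c)$ & Lipschitz constant of a family of isometries & Section 1.3\\
$c$, $\Phi_{v,w}$ & meridian map and radial curvature & Section 2.2\\
$\mathcal S_W$ & spinor bundle & Section 2.3\\
$\kappa_\K(n)$ & infimum of $\kappa$ over nontrivial bundles & Section 3.3\\
$\rho$ & reflection map & Equation \eqref{eq:reflection}\\
$o(c)$ & chord class & Section 4.1
\end{tabular}
\end{center}

\begin{thebibliography}{GNO}

\bibitem[ABS]{ABS} M. F. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl. 1, 3--38.

\bibitem[BM]{BM} R. Bott and J. Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. \textbf{64} (1958), 87--89.

\bibitem[Ch]{Ch} H. Cheng, \emph{K-area bounds for smooth sphere bundles}, arXiv:2610.20440.

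\bibitem[DGS]{DGS} D. DeTurck, H. Gluck and P. A. Storm, \emph{Lipschitz minimality of Hopf fibrations and Hopf vector fields}, arXiv:1009.5439.

\bibitem[EH]{EH} J.-H. Eschenburg and B. Hanke, \emph{Bott--Thom isomorphism, Hopf bundles and Morse theory}, arXiv:2011.14368.

\bibitem[GNO]{GNO} P. Goddard, J. Nuyts and D. Olive, \emph{Gauge theories and magnetic charge}, Nuclear Phys. B \textbf{125} (1977), 1--28.

\bibitem[Gr1]{Gr1} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in: Functional Analysis on the Eve of the 21st Century, Vol. II, Progr. Math. \textbf{132}, Birkh\"auser, 1996, 1--213.

\bibitem[Gr2]{Gr2} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GSW]{GSW} L. Guijarro, L. Sadun and G. Walschap, \emph{Parallel connections over symmetric spaces}, arXiv:dg-ga/9712014.

\bibitem[Ho]{Ho} H. Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra}, Comment. Math. Helv. \textbf{13} (1940/41), 219--239.

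\bibitem[Li1]{Li1} M. Listing, \emph{Scalar curvature and vector bundles}, arXiv:1202.4325.

\bibitem[Li2]{Li2} M. Listing, \emph{Relative K-area homology and applications}, arXiv:1310.0755.

\bibitem[Ll]{Ll} M. Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem[Ol]{Ol} R. Olivier, \emph{\"Uber die Dehnung von Sph\"arenabbildungen}, Invent. Math. \textbf{1} (1966), 380--390.

\bibitem[Pn]{Pn} E. Pannwitz, \emph{Eine elementargeometrische Eigenschaft von Verschlingungen und Knoten}, Math. Ann. \textbf{108} (1933), 629--672.

\bibitem[Pa]{Pa} A. J. Parzygnat, \emph{Gauge invariant surface holonomy and monopoles}, arXiv:1410.6938.

\bibitem[Qu]{Qu} D. Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. \textbf{7} (1971), 29--56.

\bibitem[Sa]{Sa} Y. Savelyev, \emph{Yang--Mills theory and jumping curves}, arXiv:1312.0928.

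\bibitem[Ta]{Ta} K. Tapp, \emph{Radially symmetric connections over round spheres}, arXiv:1705.07969.

\end{thebibliography}

\end{document}
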